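\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{geodesics}}
\newtheorem*{introC}{Theorem \ref{moduli}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
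\newcommand{\sT}{\mathcal{T}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\GLt}{\widetilde{\mathrm{GL}}^{+}(2,\mR)}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Stabb}{\Stab^{\mathrm{b}}}

\title{Compatible autoequivalences, stability conditions, and Chow groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\sigma$ be a Bridgeland stability condition with a mass-Hom bound on a smooth complex projective variety, for instance any point of the distinguished component. We prove that the autoequivalences compatible with $\sigma$ act on the numerical Grothendieck group through a finite group, unless the Chow motive of the variety comes from curves. In particular, a Calabi--Yau variety of dimension at least two has no autoequivalence that is pseudo-Anosov for $\sigma$ in the sense of Dimitrov--Haiden--Katzarkov--Kontsevich. When the motive does not come from curves, we also show that every Teichm\"uller geodesic diverges modulo autoequivalences, and that every interval of phases contains stable objects with large moduli.
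\end{abstract}

\section{Introduction}

Two groups act on the space of stability conditions of a triangulated category. Autoequivalences move the semistable objects, while $\GLt$ only relabels their phases. An autoequivalence that behaves like a relabeling is a powerful tool, because it identifies moduli spaces with different numerical invariants. This paper shows that such autoequivalences are constrained by algebraic cycles.

The model is an elliptic curve. There $\mathrm{SL}(2,\mZ)$ permutes the slices of slope stability transitively, which explains Atiyah's classification of bundles \cite{Ati}. Burban and Kreu{\ss}ler \cite{BK} extended this picture to singular cubics. Lowrey \cite{Low} called an autoequivalence \emph{compatible} with $\sigma$ if it preserves semistable objects and Harder--Narasimhan filtrations. He showed that on a cycle of $n$ lines the compatible autoequivalences act through $\Gamma_0(n)$ and reduce the moduli problem to finitely many phases.

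The same notion is central to categorical dynamics. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} call $\Phi$ \emph{pseudo-Anosov} if $\Phi\cdot\sigma=\sigma\cdot g$ with $g$ lying over $\mathrm{diag}(\lambda,\lambda^{-1})$, $|\lambda|\neq1$. Kikuta \cite{Kik} studied these on curves, and Barbacovi and Kim \cite{BaK} computed the mass growth of any $\Phi$ with $\Phi\cdot\sigma\in\sigma\cdot\GLt$. In the distinguished component of a K3 or abelian surface there are no pseudo-Anosov autoequivalences, because the central charge spans a maximal positive subspace of the numerical Mukai lattice \cite{Bri2}. This argument has no analog for the skew Euler form of a threefold. Fan, Filip, Haiden, Katzarkov and Liu \cite[\S1]{FFHKL} left open whether pseudo-Anosov autoequivalences exist in Calabi--Yau dimension greater than one.

We work with an admissible subcategory $\sT\subset\Db(X)$, where $X$ is a smooth complex projective variety. The main case is $\sT=\Db(X)$. Let $\Stabb(\sT)$ be the space of numerical stability conditions satisfying the mass-Hom bound of Halpern-Leistner and Robotis \cite{HLR}, the condition under which they construct proper moduli spaces. By \cite{Li,LLL,Che}, every $X$ has a nonempty distinguished component $\Stab^\dagger(X)\subset\Stabb(\Db(X))$.

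We say that $X$ is of \emph{curve type} if its Chow motive is a direct summand of a sum of Tate twists of motives of curves. Definition \ref{curvetype} extends this to $\sT$. The condition is very restrictive: it forces $H^{p,q}(X)=0$ for $|p-q|\geq2$.

\begin{introA}
Suppose that $\sT$ is not of curve type, and let $\sigma\in\Stabb(\sT)$. The group of autoequivalences compatible with $\sigma$ acts on the numerical Grothendieck group through a finite group. Up to shifts it lies in finitely many connected components of $\Aut(\sT)$, and it has infinitely many orbits on the set of phases.
\end{introA}

\noindent Thus a reduction in the style of Atiyah is possible only for categories of curve type, and the same holds for the existence of a pseudo-Anosov autoequivalence. On a simply connected Calabi--Yau or hyperk\"ahler variety the compatible autoequivalences form a finite group modulo shifts. With a covering argument we find that \emph{elliptic curves are the only varieties with numerically trivial canonical class that have a pseudo-Anosov autoequivalence for a point of $\Stab^\dagger(X)$} (Corollary \ref{CY}). This answers the question of \cite{FFHKL} for Calabi--Yau varieties. The hypothesis cannot be replaced by a bound on dimension: there are varieties of curve type in every positive dimension on which all of $\mathrm{SL}(2,\mZ)$ occurs (Example \ref{sharp}).

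A pseudo-Anosov autoequivalence gives a closed orbit of the \emph{Teichm\"uller flow} $g_t=\mathrm{diag}(e^t,e^{-t})$ on the stability manifold modulo autoequivalences. For an elliptic curve this is the geodesic flow of the modular surface. For the categories of \cite{HKK,Hai} it is the usual flow on quadratic differentials, which in finite area is recurrent by the theorems of Masur and Veech \cite{Mas,Vee}. Our second theorem shows that outside curve type there is no recurrence at all. Here $d$ is Bridgeland's metric.

\begin{introB}
Suppose that $\sT$ is not of curve type, and let $\sigma\in\Stabb(\sT)$. There is a constant $c$ such that for all $t\geq1$,
\[
t-c\;\leq\;\inf_{\Phi\in\Aut(\sT)}d(\Phi\cdot\sigma,\ \sigma\cdot g_t)\;\leq\;t .
\]
The Teichm\"uller flow preserves no Borel probability measure on the image in $\Aut(\sT)\backslash\Stabb(\sT)$ of a connected component.
\end{introB}

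Both results come from a supply of stable objects in every direction. Let $\Spl(X)$ be the moduli space of simple complexes on $X$, let $m$ denote mass, and let $n=\dim X$.

\begin{introC}
Suppose that $\sT$ is not of curve type, and let $\sigma\in\Stabb(\sT)$. There is $c>0$ such that every nonempty open interval contains the phases of stable objects $S$ of arbitrarily large mass with
\[
\dim\Ext^1(S,S)\;\geq\;\dim_S\Spl(X)\;\geq\;c\,m(S)^{n/(n-1)} .
\]
\end{introC}

\noindent In particular the phases are dense, at every point of $\Stabb(\sT)$. For surfaces the exponent is optimal.

We now explain why Chow groups enter. The first ingredient is a filtration theorem valid for every $\sigma\in\Stabb(\sT)$ (Theorem \ref{strip}). Given any line through $0\in\mC$, every object can be cut into stable pieces whose charges lie in a strip of fixed width along that line, and the total mass grows by at most a fixed factor. Suppose that an autoequivalence strongly contracts the objects whose charges are near the line. We can then shrink the large pieces and cut again, as in the Euclidean algorithm. It follows that the Chern character of an object of mass $m$, taken in the Chow ring, depends on only $O(m)$ parameters. The second ingredient is a quantitative form of the infinite-dimensionality theorems of Mumford and Roitman \cite{Mum,Roi}: outside curve type the number of parameters grows faster than linearly. So no autoequivalence strongly contracts an interval of phases.

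Some limits of the results should be noted. The mass-Hom bound is not automatic \cite{ZLi}, and we prove nothing without it. We do not treat Calabi--Yau categories that fail to embed admissibly in some $\Db(X)$. Finally, \cite{FFHKL} introduces a weaker notion of pseudo-Anosov autoequivalence, defined by mass growth; here the term always has its meaning from \cite{DHKK}.

The paper is organized as follows. \S\ref{background} recalls mass, compatibility and integral transforms. \S\ref{filtrations} proves the filtration theorem. \S\ref{cycles} defines curve type and counts parameters of cycles. \S\ref{compatible} combines the two to study compatible autoequivalences, and \S\ref{applications} treats geodesics and moduli.

\subsection{Notation and conventions}

Varieties are defined over $\mC$. Throughout, $X$ is connected, smooth and projective of dimension $n$, and $\sT\subset\Db(X)$ is a nonzero admissible subcategory. Its numerical Grothendieck group $\sN(\sT)$ is free of finite rank. All functors are derived. We write $\CH(X)$ for the total Chow ring with rational coefficients, and $h(E,F)=\sum_i\dim\Hom(E,F[i])$.

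\section{Background}
\label{background}

\subsection{Stability conditions and mass}

Let $\sigma=(Z,\sP)$ be a stability condition on $\sT$ \cite{Bri} with $Z$ factoring through $\sN(\sT)$. Semistable objects are nonzero by convention, and $\phi(S)$ denotes the phase of a semistable $S$. For $\theta\in\mR$ put
\[
\sA_\theta=\sP(\theta,\theta+1],\qquad \ell_\theta(E)=\im\bigl(e^{-i\pi\theta}Z(E)\bigr).
\]
Then $\sA_\theta$ is the heart of a bounded t-structure, and $\ell_\theta$ is additive and nonnegative on it.

The \emph{mass} $m(E)=m_\sigma(E)$ is the sum of $|Z|$ over the Harder--Narasimhan factors of $E$. It is additive on direct sums, and it equals the sum of the masses of the cohomology objects of $E$ in any $\sA_\theta$. By \cite[Proposition 3.3]{Ike}, an exact triangle $E'\to E\to E''$ satisfies $m(E)\leq m(E')+m(E'')$. Applying this to the cone of a morphism $u:E\to F$ in $\sA_\theta$ gives
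\begin{equation}
\label{kercoker}
m(\ker u)+m(\coker u)\leq m(E)+m(F),\qquad m(\image u)\leq2m(E)+m(F).
\end{equation}

\begin{definition}[\cite{HLR}]
The stability condition $\sigma$ has a \emph{mass-Hom bound} if for each $A\in\sT$ there is $c_A$ with $\dim\Hom(A,E)\leq c_A\,m(E)$ for all $E\in\sT$. The set of such $\sigma$ is $\Stabb(\sT)$.
\end{definition}

The next lemma is known \cite{HLR,Che}.

\begin{lemma}
\label{finite}
Let $\sigma\in\Stabb(\sT)$.
\begin{enumerate}
\item For each $A\in\sT$ the ratio $h(A,E)/m(E)$ is bounded on nonzero objects $E$.
\item Objects of bounded mass have finitely many classes in $\sN(\sT)$.
\item There is $\mu>0$ with $m(E)\geq\mu$ for all $E\neq0$. Hence each $\sP(\phi)$ has finite length.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may take $E$ semistable of phase in $(0,1]$. By Serre duality, $\Hom(A,E[i])$ then vanishes outside a finite range of $i$ depending only on $A$. For (2), finitely many functionals $\chi(A,-)$ embed $\sN(\sT)$ in a lattice, and they are bounded by (1). Part (3) follows from (2).
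\end{proof}

We give $\Stabb(\sT)$ the generalized metric of \cite[Proposition 8.1]{Bri},
\[
d(\sigma,\tau)=\sup_{E\neq0}\ \max\Bigl\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|,\ \Bigl|\log\frac{m_\sigma(E)}{m_\tau(E)}\Bigr|\Bigr\},
\]
which is finite on connected components. By $\Stab^\dagger(X)$ we mean the component of the numerical stability manifold singled out in \cite[Theorem E]{Che}. All its points have a mass-Hom bound, by \cite[Theorem 1.3]{LLL} and the finiteness of $d$.

\subsection{Group actions and compatibility}

Let $\Aut(\sT)$ be the group of isomorphism classes of autoequivalences of the natural dg enhancement of $\sT$. Each is the restriction of an integral transform of $\Db(X)$ \cite{Toe}. For $\sT=\Db(X)$ every $\mC$-linear exact autoequivalence occurs \cite{Orl1}. The group $\Aut(\sT)$ is a group scheme locally of finite type with tangent space $\HH^1(\sT)$ \cite[Corollary 3.24]{TV}. For $\sT=\Db(X)$ its identity component is $\Pic^0(X)\rtimes\Aut^0(X)$ \cite{Rou}.

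We use the commuting actions of \cite[Lemma 8.2]{Bri}; both preserve $\Stabb(\sT)$. The group $\Aut(\sT)$ acts on the left by isometries, with $m_{\Phi\cdot\sigma}(E)=m_\sigma(\Phi^{-1}E)$. If $g\in\GLt$ has image $\bar g\in\mathrm{GL}^+(2,\mR)$, then $\sigma\cdot g$ has the same semistable objects as $\sigma$ and has charge $\bar g^{-1}Z$.

\begin{definition}[\cite{Low}]
An autoequivalence $\Phi$ is \emph{compatible} with $\sigma$ if it takes semistable objects to semistable objects and Harder--Narasimhan filtrations to Harder--Narasimhan filtrations. It is \emph{strongly compatible} if $\Phi\cdot\sigma\in\sigma\cdot\GLt$.
\end{definition}

By \cite[\S3.1]{Low}, the compatible autoequivalences form a group, which we denote by $\Aut_\sigma(\sT)$. It contains the strongly compatible ones. Let $\Lambda_\sigma\subset\mR$ be the set of phases of semistable objects. Then $\Phi$ is compatible exactly when there is an increasing bijection $f_\Phi$ of $\Lambda_\sigma$ with $\Phi(\sP(\phi))=\sP(f_\Phi(\phi))$. This bijection commutes with $\phi\mapsto\phi+1$. If $\Lambda_\sigma$ is dense, $f_\Phi$ extends to a homeomorphism of $\mR$, and $\Phi(\sA_\theta)=\sA_{f_\Phi(\theta)}$ for every $\theta$.

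\subsection{Integral transforms}

For smooth projective $Y$ and $Y'$, let $\Corr(Y,Y')=\CH(Y\times Y')$ be the correspondences of all degrees. Write $v(E)=\mathrm{ch}(E)\sqrt{\mathrm{td}}$ for the Mukai vector, \emph{taken in the Chow ring}. By Grothendieck--Riemann--Roch, $v(\Phi_\sK E)=v(\sK)_*v(E)$, and convolution of kernels becomes composition of correspondences.

Let $\pi:\Db(X)\to\sT$ be left adjoint to the inclusion. By \cite[Theorem 7.1]{Kuz1} it has a kernel $\sK_\pi$, and the two projections onto $\sT$ and ${}^\perp\sT$ come from a triangle $\sK'\to\sO_\Delta\to\sK_\pi$. The convolution of $\sK'$ and $\sK_\pi$ induces the zero functor, so it vanishes. Hence
\[
e_\sT:=v(\sK_\pi)\in\Corr(X,X)
\]
is idempotent. For $\sT=\Db(X)$ it is the diagonal.

\begin{lemma}
\label{tower}
There are $G\in\sT$ and $r\geq1$ such that every $E\in\sT$ is a direct summand of an object $F$ admitting a tower $0=F_0\to F_1\to\dots\to F_r=F$ whose cones are shifts of $\Hom^\bullet(G,E)\otimes G$.
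\end{lemma}
\begin{proof}
Let $G_0$ be a classical generator of $\Db(X)$. Then $G_0^\vee\boxtimes G_0$ generates $\Db(X\times X)$ \cite[Lemma 3.4.1]{BvdB}, so $\sO_\Delta$ is a summand of an iterated extension of finitely many of its shifts. Apply the corresponding transforms to $E$, then apply $\pi$, and put $G=\pi G_0$.
\end{proof}

We fix $G$ and $r$ from now on. To $\sigma\in\Stabb(\sT)$ we attach the finite constants
\begin{equation}
\label{constants}
w=m(G),\qquad \kappa=m(G)\sup_{E\neq0}\frac{h(G,E)}{m(E)},\qquad C=C(\sigma)=16r^2\kappa .
\end{equation}

\section{Filtrations along a strip}
\label{filtrations}

In this section $\sT$ is arbitrary and $\sigma\in\Stabb(\sT)$. A subobject of a fixed object of $\sA_0$ can have arbitrarily large mass; on a curve, consider $\sO(-D)\subset\sO$. The following lemma says that all the excess points in one direction, so that it cannot cancel in a sum.

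\begin{lemma}
\label{subobject}
If $Q\subset W$ in $\sA_0$, then $m(Q)\leq\re Z(Q)+3m(W)$.
\end{lemma}
\begin{proof}
Let $Q^+\subset Q$ and $W^+\subset W$ be the maximal subobjects in $\sP(\frac12,1]$. Applying $|z|\leq|\re z|+|\im z|$ to the Harder--Narasimhan factors of $Q$ gives
\[
m(Q)\leq\re Z(Q)-2\re Z(Q^+)+\im Z(Q).
\]
We have $\im Z(Q)\leq\im Z(W)\leq m(W)$. Also $Q^+\subset W^+$, and the quotient lies in $\sP(\frac12,1]$, where $\re Z\leq0$. Therefore $-\re Z(Q^+)\leq-\re Z(W^+)\leq m(W)$.
\end{proof}

\begin{theorem}
\label{strip}
For every $\theta\in\mR$, every $E\in\sA_\theta$ has a finite filtration in $\sA_\theta$ with stable factors $P_j$ such that
\[
\ell_\theta(P_j)\leq w\ \text{ for all }j,\qquad\sum_jm(P_j)\leq C\,m(E).
\]
\end{theorem}
\begin{proof}
Rotating $\sigma$ does not change masses, so assume $\theta=0$. Cohomology objects are taken in $\sA_0$. Take the tower of Lemma \ref{tower} and put $M=r\kappa\,m(E)$. The cones of the tower have total mass at most $M$. Hence $E$, the $F_a$ and the $H^0(F_a)$ all have mass at most $M$.

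Let $E_a\subset E$ be the image of $H^0(F_a)\to H^0(F)\to E$, so that $0=E_0\subset\dots\subset E_r=E$. Put
\[
U_a=\coker\bigl(H^0(F_{a-1})\to H^0(F_a)\bigr),\qquad U_a'=\ker\bigl(U_a\twoheadrightarrow E_a/E_{a-1}\bigr).
\]
Using \eqref{kercoker} repeatedly, we get
\[
m(U_a)\leq2M,\qquad m(E_a)\leq3M,\qquad m(E_a/E_{a-1})\leq6M,\qquad m(U_a')\leq8M .
\]

The long exact sequence embeds $U_a$ in $H^0$ of the $a$-th cone. That object is a finite direct sum $\bigoplus_jW_{aj}$ of cohomology objects of $G$. Thus $m(W_{aj})\leq w$ and $\sum_{a,j}m(W_{aj})\leq M$. Filter $\bigoplus_jW_{aj}$ by partial sums. The induced filtrations of $U_a'\subset U_a$ have factors $Q'_{aj}\subset Q_{aj}\subset W_{aj}$, and the induced filtration of $U_a/U_a'=E_a/E_{a-1}$ has factors $Q_{aj}/Q'_{aj}$. By Lemma \ref{subobject} and the additivity of $\re Z$,
\[
\sum_jm(Q_{aj}/Q'_{aj})\leq\sum_j\bigl(m(Q_{aj})+m(Q'_{aj})\bigr)\leq\re Z(U_a)+\re Z(U'_a)+6\sum_jm(W_{aj}).
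\]
Summing over $a$, we obtain a filtration of $E$ whose factors have total mass at most $(10r+6)M\leq C\,m(E)$. Each factor is a subquotient of some $W_{aj}$, so it has $\ell_0\leq w$. Refining by Harder--Narasimhan and Jordan--H\"older filtrations preserves both bounds.
\end{proof}

We use the theorem in two ways. The first locates the large factors and the second counts the small ones.

\begin{corollary}
\label{large}
For every nonempty open interval $I$ there is $R>0$ with the following property. Every $E\in\sT$ satisfies $[E]=\sum_j\pm[S_j]$ in the Grothendieck group $K(\sT)$, where the $S_j$ are stable, $\sum_jm(S_j)\leq C\,m(E)$, and each $S_j$ has mass at most $R$ or phase in $I$.
\end{corollary}
\begin{proof}
Choose $\theta\in I$ and apply Theorem \ref{strip} to the cohomology objects of $E$ in $\sA_\theta$. A factor of mass greater than $R$ has $|\sin\pi(\phi-\theta)|<w/R$. For $R$ large, one of its shifts has phase in $I$.
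\end{proof}

\begin{corollary}
\label{small}
Let $s>0$ and let $E\in\sA_\theta$ satisfy $\ell_\theta(E)\geq s\,m(E)$. Then at least $s\,m(E)/(2w)$ of the factors $P$ in Theorem \ref{strip} satisfy
\[
\sin\pi(\phi(P)-\theta)\geq\frac{s}{2C}\qquad\text{and}\qquad m(P)\leq\frac{2Cw}{s}.
\]
\end{corollary}
\begin{proof}
The factors violating the first inequality contribute at most $s\,m(E)/2$ to $\ell_\theta(E)$, and each remaining factor contributes at most $w$. The second inequality follows from the first and $\ell_\theta(P)\leq w$.
\end{proof}

\section{Chow groups and categories of curve type}
\label{cycles}

\subsection{Definition of curve type}

A correspondence $\gamma\in\Corr(Y,Y')$ \emph{factors through a curve} if $\gamma=\beta\circ\alpha$ with $\alpha\in\Corr(Y,B)$ and $\beta\in\Corr(B,Y')$, where $B$ is a smooth projective curve, possibly disconnected. Such correspondences are closed under linear combinations and under composition with arbitrary correspondences. Any correspondence that factors through a point factors through $\mP^1$.

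\begin{definition}
\label{curvetype}
The category $\sT\subset\Db(X)$ is of \emph{curve type} if $e_\sT$ factors through a curve.
\end{definition}

For $\sT=\Db(X)$, taking homogeneous components recovers the definition in the introduction. By \cite{Via} it is equivalent to representability of all the Chow groups of $X$.

\begin{example}
\label{hodge}
Correspondences preserve $p-q$ on Hodge cohomology. So $X$ is not of curve type if $H^{p,q}(X)\neq0$ for some $p,q$ with $|p-q|\geq2$. This applies when $\omega_X\cong\sO_X$ and $n\geq2$.

More generally, $\HH_i(\sT)$ is the image of $e_\sT$ on $\bigoplus_{p-q=i}H^{p,q}(X)$ \cite{Kuz2,MS}. So $\sT$ is not of curve type if $\HH_i(\sT)\neq0$ for some $|i|\geq2$. This applies when $\sT$ is Calabi--Yau of dimension $l\geq2$, since then $\HH_{-l}(\sT)\cong\HH^0(\sT)\neq0$ \cite[\S5]{Kuz3}.
\end{example}

\subsection{Counting parameters}

Let $k\subset\mC$ be a countable algebraically closed field over which $X$ and $G$ are defined, and fix models over $k$. Extension of scalars is injective on Chow groups with rational coefficients. For $z\in\CH(X)$ set
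\[
\delta(z)=\min\bigl\{\trdeg(k_1/k)\ \big|\ k\subset k_1\subset\mC,\ z\in\CH(X_{k_1})\bigr\},\qquad\delta(E)=\delta(v(E)).
\]
This is a version of essential dimension. It satisfies $\delta(z\pm z')\leq\delta(z)+\delta(z')$, and $\delta(\gamma_*z)\leq\delta(z)$ when $\gamma\in\Corr(X,X)$ is defined over $k$. Note that $\delta(E)$ depends only on the class of $E$ in $K(\sT)$.

\begin{lemma}
\label{upper}
For $\sigma\in\Stabb(\sT)$ there is $C_1>0$ with $\delta(E)\leq C_1m(E)^2$ for all $E\in\sT$.
\end{lemma}
\begin{proof}
The object $F$ of Lemma \ref{tower} is obtained from $0$ in $N=r\,h(G,E)$ steps, each of which takes the cone of a morphism $G[i]\to F'$. If $F'$ is defined over a subfield, then the cone is defined after adjoining the coordinates of the morphism. There are at most $h(G,F')\leq N\,h(G,G)$ coordinates. So $F$ is defined over an algebraically closed field $k_1$ with $\trdeg(k_1/k)\leq N^2h(G,G)$.

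For a finite-dimensional $k_1$-algebra $A$, every idempotent of $A\otimes_{k_1}\mC$ is conjugate to an idempotent of $A$. Hence the summand $E$ of $F$ is also defined over $k_1$. Now apply Lemma \ref{finite}(1).
\end{proof}

\subsection{Sums of generic points}

The argument of this subsection adapts Roitman's \cite{Roi}, in the form given in \cite[\S10.1]{Voi1}, and the spreading argument of Bloch and Srinivas \cite{BS}. We begin with a variant of \cite[Lemma 10.13]{Voi1}.

\begin{lemma}
\label{meets}
Let $J$ be a finite set and $V\subset(\mP^l)^J$ an irreducible closed subvariety. Suppose that for every $J'\subset J$ the projection of $V$ to $(\mP^l)^{J'}$ has dimension at least $|J'|$. Then $V$ meets $\prod_{j\in J}H_j$ for all hyperplanes $H_j\subset\mP^l$.
\end{lemma}
\begin{proof}
Let $x\in V$ be a general point, and let $\Omega_j\subset T^*_xV$ be the space of covectors pulled back from the $j$-th factor. By generic smoothness, $\dim\sum_{j\in J'}\Omega_j\geq|J'|$ for all $J'$. Rado's theorem \cite{Rad} then provides linearly independent $\lambda_j\in\Omega_j$. Choose a hyperplane $H_j$ through $x_j$ whose conormal pulls back to $\lambda_j$. These hyperplanes cut $V$ transversally at $x$, so $V$ meets all nearby products of hyperplanes. The set of products that meet $V$ is Zariski closed, so it is everything.
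\end{proof}

\begin{proposition}
\label{roitman}
Suppose that $\sT$ is not of curve type. There are a connected smooth projective variety $Y$ of dimension $p$, with $2\leq p\leq n$, and an integral transform $\Psi:\Db(Y)\to\sT$ with the following property. If $Y$ and the kernel of $\Psi$ are defined over $k$, and $(y_1,\dots,y_N)\in Y^N(\mC)$ is generic over $k$, then
\[
\delta\Bigl(\bigoplus_{i=1}^N\Psi(\sO_{y_i})\Bigr)\geq\frac N3 .
\]
\end{proposition}
\begin{proof}
Choose a connected $Y$ of least dimension $p$ for which there is $\gamma\in\Corr(Y,X)$ such that $\psi=e_\sT\circ\gamma$ does not factor through a curve. The diagonal of $X$ is a candidate, so $p\leq n$, and clearly $p\geq2$. Mukai vectors span $\Corr(Y,X)$, so we may take $\gamma=v(\sK)$. Put $\Psi=\pi\circ\Phi_\sK$. Suppose that $z=\sum_i\psi_*[y_i]$ is defined over a field $k_1\supset k$ of transcendence degree $\nu<N/3$. We will show that $\psi$ factors through a curve.

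\emph{Step 1: discarding special points.} For $J\subset\{1,\dots,N\}$ write $y_J=(y_j)_{j\in J}$ and $\rho(J)=\trdeg(k_1(y_J)/k_1)$. Then $\rho(J)\geq p|J|-\nu$. Choose $J_0$ minimizing $\rho(J)-(p-\frac13)|J|$. Comparison with the empty set gives $|J_0|\leq3\nu<N$. Let $k_2\subset\mC$ be the algebraic closure of $k_1(y_{J_0})$. By minimality,
\[
\trdeg(k_2(y_{J'})/k_2)\geq(p-\tfrac13)|J'|\qquad\text{whenever }J'\cap J_0=\emptyset .
\]
Renumber so that $1\notin J_0$. Taking $J'=\{1\}$ shows that $y_1$ is generic over $k_2$. Let $k_3$ be the algebraic closure of $k_2(y_1)$, and let $J$ be the complement of $J_0\cup\{1\}$. For nonempty $J'\subset J$ we get, using $p\geq2$,
\begin{equation}
\label{hall}
\trdeg(k_3(y_{J'})/k_3)\geq(p-\tfrac13)(|J'|+1)-p\geq|J'| .
\end{equation}
The class $z'=z-\sum_{j\in J_0}\psi_*[y_j]$ is defined over $k_2$.

\emph{Step 2: moving points into a divisor.} Let $V\subset Y^J$ be the smallest closed subvariety defined over $k_3$ that contains $y_J$. It is geometrically irreducible. The relation
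\begin{equation}
\label{relation}
\psi_*[y_1]+\sum_{j\in J}\psi_*[x_j]=z'
\end{equation}
holds for $x=y_J$. Applying $\Aut(\mC/k_3)$ shows that it holds for every $x\in V(\mC)$ that is generic over $k_3$. The locus where it holds is a countable union of closed subsets \cite[Lemma 3.2]{Voi2}, so it holds on all of $V(\mC)$. Let $\iota:H\hookrightarrow Y$ be a smooth hyperplane section defined over $k$. By \eqref{hall} and Lemma \ref{meets}, $V\cap H^J$ is nonempty. So \eqref{relation} holds over $k_3$ for some points $x_j\in H(k_3)$.

\emph{Step 3: spreading out.} The field $K=k_2(y_1)$ is the function field of $Y_{k_2}$, and $\psi_*[y_1]$ is the restriction of $\psi$ to the generic fibre $X_K$. The $x_j$ are defined over a finite extension of $K$. Pushing \eqref{relation} down to $K$ and dividing by the degree gives
\[
\psi_*[y_1]+\psi_*\iota_*\zeta_K=z'\quad\text{in }\CH(X_K)
\]
for a zero-cycle $\zeta_K$ on $H_K$. Extend $\zeta_K$ to $\zeta\in\Corr(Y,H)$. By the localization sequence, $\psi+\psi\circ\iota_*\circ\zeta-[Y]\times z'$ is supported on $D\times X$ for a divisor $D\subset Y$. Let $u:\widetilde D\to Y$ be a resolution of the components of $D$. Then
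\[
\psi=[Y]\times z'-\psi\circ\iota_*\circ\zeta+\eta\circ u^*
\]
for some $\eta\in\Corr(\widetilde D,X)$. Compose on the left with $e_\sT$, which fixes $\psi$. The first term factors through a point. Since $H$ and $\widetilde D$ have dimension less than $p$, both $e_\sT\circ\psi\circ\iota_*$ and $e_\sT\circ\eta$ factor through curves. Hence so does $\psi$, a contradiction.
\end{proof}

The direct sum in Proposition \ref{roitman} has mass of order $N$. The same parameters are carried by a twisted ideal sheaf, which is much lighter.

\begin{proposition}
\label{lower}
Suppose that $\sT$ is not of curve type, and let $\sigma\in\Stabb(\sT)$. If $k$ contains a suitable fixed countable field, then there are $c_0>0$ and objects $E\in\sT$ of arbitrarily large mass with $\delta(E)\geq c_0\,m(E)^{n/(n-1)}$.
\end{proposition}
\begin{proof}
Take $Y$ and $\Psi$ as above and a very ample line bundle $L$ on $Y$, all defined over $k$. For $a\gg0$ let $N=h^0(L^a)$, and let $\sI$ be the ideal sheaf of a generic $N$-tuple of points over $k$. These points impose independent conditions on the sections of $L^a$, hence on those of $L^{a+i}$ for $i\geq0$. So for $0\leq i\leq p$,
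\[
h(L^{-i},\sI\otimes L^a)=h^0(L^{a+i})-h^0(L^a)=O(a^{p-1}).
\]
The bundles $\sO,L^{-1},\dots,L^{-p}$ classically generate $\Db(Y)$ \cite[Theorem 4]{Orl2}. Thus $h(A,\sI\otimes L^a)=O(a^{p-1})$ for each fixed $A\in\Db(Y)$. By Lemma \ref{tower} for $\Db(Y)$, the sheaf $\sI\otimes L^a$ is a summand of an iterated extension of $O(a^{p-1})$ shifts of a fixed object. Therefore $E_a=\Psi(\sI\otimes L^a)$ has mass $O(a^{p-1})$.

On the other hand, $\Psi(L^a)$ is defined over $k$, so Proposition \ref{roitman} gives $\delta(E_a)\geq N/3$. Since $N$ grows like $a^p$ and $p/(p-1)\geq n/(n-1)$, the inequality follows. The masses tend to infinity by Lemma \ref{upper}.
\end{proof}

\begin{remark}
If $e_\sT$ factors over $k$ through a curve $B$, then $\delta$ is bounded on $\sT$ by $\dim\Pic^0(B)$. So for large $k$ the function $\delta$ is either bounded or superlinear in the mass.
\end{remark}

\section{Compatible autoequivalences}
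\label{compatible}

\subsection{No autoequivalence contracts an interval of phases}

The following statement concerns all autoequivalences, compatible or not. The constant is the one in \eqref{constants}; it depends on neither $\Phi$ nor $I$.

\begin{theorem}
\label{nocontraction}
Suppose that $\sT$ is not of curve type, and let $\sigma\in\Stabb(\sT)$. For every $\Phi\in\Aut(\sT)$ and every nonempty open interval $I$, there is a stable object $S$ with phase in $I$ and
\[
m(\Phi S)\geq\frac{m(S)}{2C}.
\]
In particular $\Lambda_\sigma$ is dense in $\mR$.
\end{theorem}
\begin{proof}
Suppose not. Choose $k$ large enough for Proposition \ref{lower}, and such that a kernel for $\Phi^{-1}$ is defined over $k$. Then $\delta(S)\leq\delta(\Phi S)$ for all $S$. Take $R$ from Corollary \ref{large} and put $b=C_1R$. By Lemma \ref{upper}, $\delta(S)\leq b\,m(S)$ whenever $m(S)\leq R$. We claim that
\[
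\delta(E)\leq2bC\,m(E)\qquad\text{for all }E\in\sT .
\]
We prove this for $m(E)<2^l\mu$ by induction on $l$. For $l=0$ we have $E=0$. In general write $[E]=\sum\pm[S_j]$ as in Corollary \ref{large}. The $S_j$ of mass greater than $R$ have phase in $I$. By assumption their images under $\Phi$ have total mass at most $m(E)/2$, so the inductive hypothesis applies to these images. Hence
\[
\delta(E)\leq\sum_{m(S_j)\leq R}\delta(S_j)+\sum_{m(S_j)>R}\delta(\Phi S_j)\leq bC\,m(E)+2bC\cdot\frac{m(E)}2 .
\]
This proves the claim, which contradicts Proposition \ref{lower}.
\end{proof}

This already excludes pseudo-Anosov autoequivalences, since a high power of a hyperbolic matrix strongly contracts a sector. For a general compatible $\Phi$ the map $f_\Phi$ need not come from a matrix, and a further argument is required.

\subsection{The action on phases}

\begin{proposition}
\label{equicontinuous}
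Suppose that $\sT$ is not of curve type, and let $\sigma\in\Stabb(\sT)$. For every $\epsilon>0$ there is $\epsilon'>0$ such that $f_\Phi(\theta+\epsilon)-f_\Phi(\theta)\geq\epsilon'$ for all $\theta\in\mR$ and all $\Phi\in\Aut_\sigma(\sT)$.
\end{proposition}
\begin{proof}
Up to integer translation, every interval of length $\epsilon$ contains one of finitely many fixed open intervals. So if the statement fails, there is a sequence $\Phi_i\in\Aut_\sigma(\sT)$ such that the images of one fixed open interval under $f_i=f_{\Phi_i}$ have lengths tending to $0$. We will contradict Theorem \ref{nocontraction}. Put
\[
Z_i(E)=Z(\Phi_iE),\qquad s_i(\theta,\phi)=|\sin\pi(f_i(\phi)-f_i(\theta))| .
\]
Each $s_i$ satisfies the triangle inequality. Fix a nonprincipal ultrafilter on the indices, and take all limits along it. For sequences $a_i\geq0$ and $b_i>0$, write $a\preceq b$ if $\lim a_i/b_i<\infty$. This is a total preorder on positive sequences; call its equivalence classes \emph{orders}.

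\emph{Step 1: an interval that shrinks fastest.} Nowhere vanishing complex sequences whose absolute values have distinct orders are linearly independent. So a finite-dimensional space of sequences contains only finitely many orders. If $E$ and $F$ are semistable with phases distinct modulo $\mZ$, then
\[
s_i(\phi(E),\phi(F))=\frac{\bigl|\im\bigl(\overline{Z_i(E)}Z_i(F)\bigr)\bigr|}{|Z_i(E)|\,|Z_i(F)|}>0 .
\]
Since $\sN(\sT)$ has finite rank, the sequences $Z_i(E)$ and $\im(\overline{Z_i(E)}Z_i(F))$ span a finite-dimensional space. So only finitely many orders occur on the left. Choose $\alpha<\beta<\alpha+1$ in $\Lambda_\sigma$ for which $t_i=s_i(\alpha,\beta)$ has the least order. By the choice of the $\Phi_i$, we have $\lim t_i=0$.

After replacing $(\alpha,\beta)$ by $(\beta,\alpha+1)$ if necessary, and restricting to a set of indices in the ultrafilter, we may assume $f_i(\beta)-f_i(\alpha)\leq\frac12$. Then $s_i(\alpha,\phi)\leq t_i$ for all $\phi\in[\alpha,\beta]$. Moreover,
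\begin{equation}
\label{least}
t\preceq s(\theta,\phi)\qquad\text{for all real }\theta,\phi\text{ distinct modulo }\mZ .
\end{equation}
Indeed, $\theta$ and $\phi$ divide $\mR/\mZ$ into two arcs. Choose two points of $\Lambda_\sigma$ inside each arc. Then $s_i(\theta,\phi)$ is at least the smaller of the values of $s_i$ on these two pairs.

\emph{Step 2: choice of a heart.} Call a semistable object $E$ \emph{bounded} if $\lim|Z_i(E)|<\infty$. If two bounded objects have phases $\phi,\phi'$ that are distinct modulo $\mZ$, then $\lim s_i(\phi,\phi')>0$, by Lemma \ref{finite}(2). If some bounded $E$ satisfies $s(\alpha,\phi(E))\preceq t$, let $\theta=\phi(E)$. Otherwise let $\theta=\alpha$. In both cases
\begin{equation}
\label{near}
\sup_{\phi\in[\alpha,\beta]}s(\theta,\phi)\preceq t .
\end{equation}
We claim that every semistable $P$ with $\phi(P)\notin\theta+\mZ$ satisfies
\begin{equation}
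\label{far}
\lim\frac{|Z_i(P)|\;s_i(\theta,\phi(P))}{t_i}=\infty .
\end{equation}
If $P$ is not bounded, this follows from \eqref{least}. If $P$ is bounded, we use $|Z_i(P)|\geq\mu$. For the first choice of $\theta$ we have $\lim s_i(\theta,\phi(P))>0$, and for the second choice $s(\theta,\phi(P))\not\preceq t$ by assumption. This proves \eqref{far}.

\emph{Step 3: uniform expansion.} Translate $\theta$ by an integer, and choose a nonempty open interval $I\subset[\alpha,\beta]$ whose closure lies in $(\theta,\theta+1)$. By Corollary \ref{small} there are $c,R>0$ with the following property. Every semistable $S$ with phase in $I$ has a filtration in $\sA_\theta$ in which at least $c\,m(S)$ factors are stable objects $P$ with $m(P)\leq R$ and $\phi(P)\in(\theta,\theta+1)$. Apply $\Phi_i$ to this filtration and evaluate $\ell_{f_i(\theta)}$. This gives
\[
m(\Phi_iS)\;s_i(\theta,\phi(S))\;\geq\;c\,m(S)\,\min_P|Z_i(P)|\;s_i(\theta,\phi(P)),
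\]
where $P$ runs over all stable objects with those bounds on mass and phase. They have finitely many numerical classes. So \eqref{near} and \eqref{far} give $m(\Phi_iS)\geq\lambda_i\,m(S)$, where $\lambda_i$ is independent of $S$ and $\lim\lambda_i=\infty$. Once $\lambda_i>2C$, the autoequivalence $\Phi_i^{-1}$ and the interval $f_i(I)$ contradict Theorem \ref{nocontraction}.
\end{proof}

\subsection{The group of compatible autoequivalences}

\begin{lemma}
\label{stabilizer}
Let $\sT$ be arbitrary and $\sigma\in\Stabb(\sT)$. If $\Aut_\sigma(\sT)$ acts on $\sN(\sT)$ through a finite group, then up to shifts it lies in finitely many connected components of $\Aut(\sT)$.
\end{lemma}
\begin{proof}
Suppose that $\Phi\in\Aut_\sigma(\sT)$ acts trivially on $\sN(\sT)$. Then $f_\Phi(\phi)-\phi\in2\mZ$ for $\phi\in\Lambda_\sigma$. This difference is constant, because $f_\Phi$ is increasing and commutes with $\phi\mapsto\phi+1$. So a shift of $\Phi$ fixes $\sigma$, and it suffices to treat the stabilizer of $\sigma$.

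For $\Phi$ in the stabilizer, $\Phi G$ has the same mass and extremal phases as $G$. By Lemma \ref{finite}(1) and Serre duality, the groups $\Hom(G,\Phi G[i])$ have bounded dimension and vanish outside a fixed range. The bimodules satisfying these bounds form a stack of finite type \cite[Proposition 3.20]{TV}. The invertible ones form an open substack, which therefore has finitely many connected components.
\end{proof}

\begin{theorem}
\label{main}
Suppose that $\sT$ is not of curve type, and let $\sigma\in\Stabb(\sT)$. Then $\Aut_\sigma(\sT)$ acts on $\sN(\sT)$ through a finite group. Up to shifts it lies in finitely many connected components of $\Aut(\sT)$, and it has infinitely many orbits on $\Lambda_\sigma$.
\end{theorem}
\begin{proof}
Let $S$ be semistable and put $\theta=\phi(S)-\frac12$. Apply Corollary \ref{small} with $s=1$. At least $m(S)/(2w)$ factors of the resulting filtration have phase in $[\theta+\epsilon,\theta+1-\epsilon]$, where $\epsilon>0$ depends only on $C$. Let $\Phi\in\Aut_\sigma(\sT)$. By Proposition \ref{equicontinuous}, the images of these factors have phase in $[f_\Phi(\theta)+\epsilon',f_\Phi(\theta)+1-\epsilon']$. Each has mass at least $\mu$, so
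\[
m(\Phi S)\geq\ell_{f_\Phi(\theta)}(\Phi S)\geq c\,m(S),\qquad c=\frac{\mu\sin\pi\epsilon'}{2w}.
\]
The constant $c$ is independent of $S$ and $\Phi$. Applying the inequality to $\Phi S$ and $\Phi^{-1}$ gives $m(\Phi S)\leq m(S)/c$. By Lemma \ref{finite}(2), the class of $S$ has a finite orbit. Finitely many such classes generate $\sN(\sT)$, which proves the first statement.

The second statement is Lemma \ref{stabilizer}. For the third, $\Lambda_\sigma/\mZ$ is infinite by Theorem \ref{nocontraction}, and every orbit in it is finite.
\end{proof}

If $\Phi\cdot\sigma=\sigma\cdot g$, then $Z\circ\Phi=\bar g\circ Z$. Since the phases are dense, the image of $Z$ spans $\mC$ over $\mR$. So in the situation of the theorem the matrices $\bar g$ form a finite group, and none is hyperbolic or parabolic. By Example \ref{hodge}, this covers all admissible Calabi--Yau categories of dimension at least two. The theorem also restricts Serre-invariant stability conditions.

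\begin{corollary}
Suppose that $\HH^1(\sT)=0$ and that the Serre functor of $\sT$ is compatible with some $\sigma\in\Stabb(\sT)$. Then $\sT$ is of curve type or fractional Calabi--Yau.
\end{corollary}
\begin{proof}
The group $\Aut(\sT)$ is discrete. If $\sT$ is not of curve type, Theorem \ref{main} shows that a power of the Serre functor is a shift.
\end{proof}

\subsection{Varieties with numerically trivial canonical class}

Some of these varieties, such as Enriques surfaces, are of curve type. We reach them through the canonical cover.

\begin{lemma}
\label{torsion}
Tensoring by a torsion line bundle $L$ fixes every point of $\Stab^\dagger(X)$.
\end{lemma}
\begin{proof}
Two stability conditions coincide if they have the same charge and their slicings are at distance less than $1$ \cite[Lemma 6.4]{Bri}. Since $L$ acts trivially on numerical classes, its fixed locus is open and closed. So it suffices to find one fixed point.

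The component $\Stab^\dagger(X)$ contains the stability conditions induced from large volume on an ambient projective space. For these, the distance between the slicings $\sP$ and $\sP\otimes\sO(1)$ tends to $0$ as the volume grows \cite[Proposition 4.3(ii)]{Che}. Truncating left resolutions shows that $L$ and $L^{-1}$ are summands of iterated extensions of finitely many objects $\sO(-j)[i]$ with $i\geq0$. So at large enough volume, $\phi^-(E\otimes L^{\pm1})\geq\phi^-(E)-\frac12$ for all $E\neq0$. Passing to right orthogonals gives $\phi^+(E\otimes L^{\pm1})\leq\phi^+(E)+\frac12$. Such a stability condition is fixed.
\end{proof}

\begin{corollary}
\label{CY}
Suppose that $K_X$ is numerically trivial and $\dim X\geq2$. Then the conclusions of Theorem \ref{main} hold for every $\sigma\in\Stab^\dagger(X)$. In particular no autoequivalence is pseudo-Anosov for such a $\sigma$.
\end{corollary}
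\begin{proof}
By the Beauville--Bogomolov theorem, $\omega_X$ is torsion. Let $q:\widetilde X\to X$ be the associated cyclic \'etale cover. It has trivial canonical bundle, so it is not of curve type. By Lemma \ref{torsion}, tensoring by $q_*\sO_{\widetilde X}$ preserves each slice of $\sigma$. Hence there is a stability condition $\tilde\sigma$ on $\widetilde X$ with charge $Z\circ q_*$, for which $F$ is semistable of phase $\phi$ exactly when $q_*F$ is \cite[Corollary 2.2.2]{Pol}. It has a mass-Hom bound, because $q_*$ is faithful and preserves mass.

Every $\Phi\in\Aut(\Db(X))$ lifts to an autoequivalence $\widetilde\Phi$ with $q_*\widetilde\Phi\cong\Phi q_*$ \cite[Theorem 4.5]{BM}. If $\Phi$ is compatible with $\sigma$, then $\widetilde\Phi$ is compatible with $\tilde\sigma$. By Theorem \ref{main}, these lifts act on numerical classes through a finite group. Since $q_*$ is rationally surjective on numerical classes, so does $\Aut_\sigma(\Db(X))$. The other conclusions follow from Lemma \ref{stabilizer} and the density of $\Lambda_{\tilde\sigma}\subset\Lambda_\sigma$.
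\end{proof}

\begin{example}
\label{sharp}
The exception for curve type is needed in every positive dimension. Let $B$ be a connected smooth projective curve and $X=B\times\mP^l$. The bundle $T=\bigoplus_{i=0}^l\sO(i)$ identifies $\Db(X)$ with the derived category of coherent $\sO_B\otimes\End(T)$-modules. The slope filtration of the underlying sheaf on $B$ consists of submodules. So $Z=-\deg+i\,\mathrm{rank}$ defines a stability condition $\sigma$ on $X$, in which phases and masses are those of the underlying complex on $B$. Testing against the generators $A\boxtimes T$, with $A\in\Db(B)$, shows that $\sigma$ inherits the mass-Hom bound of slope stability.

For each $\Phi\in\Aut(\Db(B))$, the autoequivalence $\Phi\boxtimes\mathrm{id}$ is strongly compatible with $\sigma$, with the same matrix as $\Phi$. This gives a parabolic matrix for every $B$, and all of $\mathrm{SL}(2,\mZ)$ when $B$ is elliptic.
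\end{example}

\section{Teichm\"uller geodesics and the moduli of stable objects}
\label{applications}

Let $g_t$ be the one-parameter subgroup of $\GLt$ over $\mathrm{diag}(e^t,e^{-t})$.

\begin{theorem}
\label{geodesics}
Suppose that $\sT$ is not of curve type, and let $\sigma\in\Stabb(\sT)$. For all $\Phi\in\Aut(\sT)$ and $g\in\GLt$,
\[
d(\Phi\cdot\sigma,\sigma\cdot g)\geq\log\|\bar g\|-\log(2C),
\]
where $\|\bar g\|$ is the operator norm. In particular, for $t\geq1$,
\[
t-\log(2C)\leq\inf_\Phi d(\Phi\cdot\sigma,\sigma\cdot g_t)\leq t .
\]
The flow $g_t$ preserves no Borel probability measure on the image in $\Aut(\sT)\backslash\Stabb(\sT)$ of a connected component.
\end{theorem}
\begin{proof}
Let $0<\lambda<\|\bar g\|$. There is a nonempty open interval $I$ such that $|\bar g^{-1}e^{i\pi\phi}|<1/\lambda$ for $\phi\in I$. Theorem \ref{nocontraction}, applied to $\Phi^{-1}$ and $I$, gives a stable $S$ with
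\[
m_{\Phi\cdot\sigma}(S)\geq\frac{m(S)}{2C},\qquad m_{\sigma\cdot g}(S)\leq\frac{m(S)}\lambda .
\]
Letting $\lambda$ tend to $\|\bar g\|$ gives the lower bound. For the upper bound take $\Phi=\mathrm{id}$, and note that $g_t$ changes masses by a factor of at most $e^t$ and phases by at most $\frac12$.

For the last statement, fix $\sigma$ in the component. The function $D(\tau)=\inf_\Phi d(\Phi\cdot\sigma,\tau)$ is finite and continuous on the image of the component. By the lower bound at $\tau$ and the triangle inequality, $D(\tau\cdot g_t)\to\infty$ as $t\to\infty$, for every $\tau$. An invariant probability measure would give positive measure to some sublevel set of $D$. This contradicts Poincar\'e recurrence.
\end{proof}

A complex $S$ on $X$ is \emph{simple} if $\Hom(S,S)=\mC$ and $\Ext^{<0}(S,S)=0$; stable objects are simple. Simple complexes form a $\mathbb{G}_m$-gerbe over an algebraic space $\Spl(X)$ that is locally of finite type and has tangent spaces $\Ext^1(S,S)$ \cite{Lie}. Its formation commutes with extension of the base field.

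\begin{theorem}
\label{moduli}
Suppose that $\sT$ is not of curve type, and let $\sigma\in\Stabb(\sT)$. There is $c>0$ such that every nonempty open interval $I$ contains the phases of stable objects $S$ of arbitrarily large mass with
\[
\dim\Ext^1(S,S)\geq\dim_S\Spl(X)\geq c\,m(S)^{n/(n-1)} .
\]
\end{theorem}
\begin{proof}
Fix $k$ and $c_0$ as in Proposition \ref{lower}. A stable object $S$ gives a $\mC$-point of an \'etale chart of $\Spl(X_k)$. The residue field of its image has transcendence degree at most $\dim_S\Spl(X)$ over $k$, and $S$ is defined over the algebraic closure of that field. So $\delta(S)\leq\dim_S\Spl(X)$, and it suffices to bound $\delta(S)$ from below.

Put $a=n/(n-1)$ and $c=c_0/(2C^a)$. Suppose that $\delta(S)<c\,m(S)^a$ for all stable $S$ with phase in $I$ and mass greater than some $R$. Enlarge $R$ so that Corollary \ref{large} holds. Combining that corollary with Lemma \ref{upper} gives, for all $E\in\sT$,
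\[
\delta(E)\leq C_1RC\,m(E)+c\,\bigl(C\,m(E)\bigr)^a=C_1RC\,m(E)+\frac{c_0}2\,m(E)^a .
\]
Since $a>1$, this contradicts Proposition \ref{lower}.
\end{proof}

Lemmas \ref{finite} and \ref{tower} give $h(S,S)=O(m(S)^2)$, so the exponent cannot be improved when $n=2$. We do not know whether the exponent $2$ is attained in every interval of phases when $n\geq3$.

\end{document}
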